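# Diffusion Outperforms Consensus over Heterogeneous Adaptive Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tu and Sayed showed that adapt-then-combine (ATC) diffusion attains a lower network mean-square deviation (MSD) than consensus when all nodes share one step-size and one regressor covariance. This work removes that assumption. For every symmetric combination matrix, their inequality holds for their MSD expression, on their step-size range, with arbitrary covariances, step-sizes and noise levels at the nodes. We then restore the fourth-order moments that this expression neglects. For every primitive combination matrix, we compute the leading term of the exact gap in Perron-weighted MSD and show that it is positive. For every reversible combination matrix, and without a small step-size condition, we prove that diffusion is mean-square stable whenever consensus is, and that ATC has no larger noise-weighted excess error. Two-node examples show that several natural strengthenings are false.

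## I. Introduction

In an adaptive network, each node updates an estimate from its own data stream and mixes it with the estimates of its neighbors. Consensus strategies [2] compute the mixing and gradient terms from the same iterate and add them. Diffusion strategies [3], [4] apply one operation after the other, at the same cost.

Tu and Sayed [1] compared the two families under constant step-sizes. Their Theorem 1 shows that diffusion is stable in the mean whenever the individual nodes are. Their Theorem 3 shows that ATC diffusion has a network MSD no larger than that of consensus. The latter result assumes identical step-sizes and covariances, and a combination matrix with (nearly) orthonormal eigenvectors, so that the problem splits into scalar modes. It also drops the fluctuations of the regressors. These contribute $O(\mu^2)$ to the MSD, which is the order of the gap being studied.

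Later analyses cover heterogeneous nodes to first order in the step-size [5], [6]. At that order the two strategies coincide. The recent work [7] gives the first-order stationary covariance of ATC for heterogeneous clients, with upper bounds on the remainder. A comparison in favor of diffusion is obtained in [8] for diminishing step-sizes, again with a Hessian common to all nodes. To our knowledge, no ordering has been proved for constant step-sizes and heterogeneous nodes, where mixing and adaptation do not commute.

We establish such an ordering. The main result, Theorem 2, deletes the homogeneity assumption from the ATC–consensus inequality of [1] for symmetric combination matrices. Theorems 1, 3 and 4 treat the exact second-moment recursion and allow non-symmetric matrices.

Several tools are borrowed. Perron weighting and the split into agreement and disagreement components are standard [5], [6]. The LMS second-moment map is treated as a self-adjoint operator in [9]. Our use of the variational formula for an inverse follows the Markov chain literature, in particular Andrieu's comparison of alternating and randomly mixed kernels [10].

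## II. Estimation Strategies over Networks

Each of $N\ge2$ nodes observes
$$\boldsymbol d_k(i)=\boldsymbol u_{k,i}w^\circ+\boldsymbol v_k(i),$$
where $w^\circ\in\mathbb C^M$ is unknown and $\boldsymbol u_{k,i}$ is a row vector. The regressors and noises are zero-mean, mutually independent across nodes and times, and identically distributed over time. The regressors have finite fourth moments and covariances $R_{u,k}=\mathbb E\boldsymbol u_{k,i}^*\boldsymbol u_{k,i}>0$. The noise variances are $\sigma_{v,k}^2>0$ and the step-sizes are $\mu_k>0$. No relation between the parameters of different nodes is assumed.

### A. Non-Cooperative Strategy

Write $q_{k,i}(w)=\mu_ku_{k,i}^*[d_k(i)-u_{k,i}w]$. A node working alone runs the LMS filter $w_{k,i}=w_{k,i-1}+q_{k,i}(w_{k,i-1})$.

### B. Cooperative Strategies

Let $A=[a_{l,k}]$ be left-stochastic, that is, $a_{l,k}\ge0$ and $A^T\mathbb 1=\mathbb 1$. The consensus, ATC and combine-then-adapt (CTA) strategies are
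$$\begin{aligned}
\text{(consensus)}\quad w_{k,i}&=\textstyle\sum_l a_{l,k}w_{l,i-1}+q_{k,i}(w_{k,i-1}),\\
\text{(ATC)}\quad w_{k,i}&=\textstyle\sum_l a_{l,k}\,[w_{l,i-1}+q_{l,i}(w_{l,i-1})],\\
\text{(CTA)}\quad w_{k,i}&=\textstyle\sum_l a_{l,k}w_{l,i-1}+q_{k,i}\big(\sum_l a_{l,k}w_{l,i-1}\big).
\end{aligned}$$

A *Perron vector* of $A$ is a vector $p$ with positive entries such that $Ap=p$ and $\mathbb 1^Tp=1$. We call $A$ *reversible* if $a_{l,k}p_k=a_{k,l}p_l$ for such a vector. Symmetric matrices are reversible with $p_k=1/N$. On an undirected graph, the Metropolis, uniform and relative-variance rules used in [1] are all reversible.

## III. Mean-Square Performance Analysis

### A. Network Error Recursion

Define
$$W=A^T\otimes I_M,\qquad \boldsymbol H_i=\mathrm{diag}\{\mu_k\boldsymbol u_{k,i}^*\boldsymbol u_{k,i}\},\qquad H=\mathbb E\boldsymbol H_i=\mathrm{diag}\{H_k\},$$
$$L=I-W,\qquad D=I-H,\qquad B=W-H,\qquad Y=\mathrm{diag}\{\mu_k^2\sigma_{v,k}^2R_{u,k}\}.$$
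On Hermitian matrices, with inner product $\langle X,Z\rangle=\mathrm{Tr}(XZ)$, let $\Phi(X)=\mathbb E(\boldsymbol H_i-H)X(\boldsymbol H_i-H)$ and
$$\mathcal W(X)=WXW^*,\qquad \mathcal F(X)=DXD+\Phi(X),\qquad \mathcal C(X)=BXB^*+\Phi(X).$$
By independence, the second-moment matrix $P_i$ of the stacked errors $w^\circ-\boldsymbol w_{k,i}$ satisfies exactly
$$P_i=\begin{cases}\mathcal W(\mathcal F(P_{i-1})+Y)&\text{(ATC)}\\ \mathcal F(\mathcal W(P_{i-1}))+Y&\text{(CTA)}\\ \mathcal C(P_{i-1})+Y&\text{(consensus)}\\ \mathcal F(P_{i-1})+Y&\text{(non-cooperative).}\end{cases}\tag{1}$$

### B. Mean-Square Stability

A strategy is *mean-square stable* if the linear part of its recursion (1) has spectral radius below one. Let $\mathcal F_k$ be the restriction of $\mathcal F$ to the $k$th diagonal block. It governs node $k$ working alone.

**Theorem 1 (Exact mean-square stability).**

(a) For every left-stochastic $A$,
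$$\rho(\mathcal W\mathcal F)=\rho(\mathcal F\mathcal W)\le\rho(\mathcal F)=\max_k\rho(\mathcal F_k).$$

(b) If $A$ is reversible and consensus is mean-square stable, then ATC and CTA are mean-square stable.

*Proof.* See Appendix A. ∎

Part (a) is the mean-square counterpart of [1, Theorem 1], and it does not require small step-sizes. Part (b) applies even when some nodes are unstable on their own.

### C. Mean-Square Deviation

For a stable strategy, let $P=\lim P_i$ and
$$\mathrm{MSD}_k=\mathrm{Tr}\,P_{kk},\qquad \mathrm{EMSE}_k=\mathrm{Tr}(R_{u,k}P_{kk}),\qquad \mathrm{MSD}=\frac1N\sum_k\mathrm{MSD}_k.$$
The quantity compared in [1] is obtained by setting $\Phi=0$. We mark it with a hat:
$$\widehat{\mathrm{MSD}}=\frac1N\sum_{j\ge0}\mathrm{Tr}[\mathcal B^j\mathcal Y\mathcal B^{*j}].\tag{2}$$
Here $(\mathcal B,\mathcal Y)$ is $(WD,WYW^*)$ for ATC, $(DW,Y)$ for CTA, $(B,Y)$ for consensus, and $(D,Y)$ without cooperation.

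## IV. Comparison of Mean-Square Performance for Heterogeneous Agents

### A. Network MSD Performance

We use the step-size condition that is in force throughout [1, Section IV]:
$$0<\mu_k<\frac{1+\lambda_{\min}(A)}{\lambda_{\max}(R_{u,k})},\qquad k=1,\dots,N.\tag{3}$$

**Theorem 2 (Comparing network MSDs).** Let $A$ be symmetric and let (3) hold. For arbitrary $\{\mu_k,R_{u,k},\sigma_{v,k}^2\}$,
$$\boxed{\ \widehat{\mathrm{MSD}}_{\rm atc}\le\widehat{\mathrm{MSD}}_{\rm cons}\ }$$
and the inequality is strict unless $A=I_N$. Moreover, $\widehat{\mathrm{MSD}}_{\rm atc}\le\widehat{\mathrm{MSD}}_{\rm cta}$. If $A$ is nonnegative-definite, then also $\widehat{\mathrm{MSD}}_{\rm atc}\le\widehat{\mathrm{MSD}}_{\rm ncop}$.

*Proof.* See Appendices B and C. ∎

The proof follows a single noise impulse injected at one node. For nonnegative-definite $A$, a variational argument suffices. Negative eigenvalues require a further estimate, which says that an impulse cannot leave its node without losing a definite share of its energy to averaging.

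### B. The Exact MSD Gap

We now keep $\Phi$ and drop symmetry. Let $A$ be primitive with Perron vector $p$, and set
$$\mathrm{MSD}^p=\sum_kp_k\mathrm{MSD}_k.$$
This is the ordinary network MSD when $A$ is doubly stochastic. Let $\mu_k=\mu\bar\mu_k$ with fixed $\bar\mu_k>0$. The following matrices do not depend on $\mu$:
$$T_k=p_kH_k\Big(\sum_jp_jH_j\Big)^{-1},$$
$$\Gamma_k=(1-p_k)I+(I-T_k)^*(I-T_k)+\sum_{j\ne k}\frac{p_k}{p_j}T_j^*T_j.$$

**Theorem 3 (Exact gap).** For every primitive $A$ and all sufficiently small $\mu$, both strategies are mean-square stable and
$$\mathrm{MSD}^p_{\rm cons}-\mathrm{MSD}^p_{\rm atc}=\frac12\sum_kp_k\mu_k^2\sigma_{v,k}^2\,\mathrm{Tr}(R_{u,k}\Gamma_k)+O(\mu^3).\tag{4}$$
Since $\Gamma_k>0$, ATC is strictly better for small $\mu$.

*Proof.* See Appendix D. ∎

The matrix $A$ need not be diagonalizable. The leading term of (4) does not involve the fourth-order moments, and it depends on the topology only through $p$.

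### C. Excess Error at Arbitrary Step-Sizes

An exact comparison is available on the whole stability region if each node is weighted by the noise it injects. For a Perron vector $p$, let
$$J=\sum_kp_k^2\mu_k^2\sigma_{v,k}^2\,\mathrm{EMSE}_k.$$
When $A$ is symmetric and $\mu_k\sigma_{v,k}$ is the same at all nodes, $J$ is a multiple of the network excess mean-square error (EMSE). The regressor distributions remain arbitrary.

**Theorem 4 (Comparing excess errors).**

(a) If $A$ is reversible with respect to $p$ and consensus is mean-square stable, then $J_{\rm atc}\le J_{\rm cons}$.

(b) If $A$ has Perron vector $p$ and every node is mean-square stable on its own, then $J_{\rm atc}\le J_{\rm ncop}$.

*Proof.* See Appendix E. ∎

## V. Examples: Two-Node Networks

### A. Cooperation Can Hurt

For homogeneous nodes, [1] also orders both diffusion strategies below the non-cooperative one. This part of their theorem does not extend to all symmetric $A$.

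Take $M=1$ and $\boldsymbol u_{k,i}=\pm1$, so that $\Phi=0$. Let $a_{1,1}=a_{2,2}=1/4$, $\mu_1=2/5$ and $\mu_2\to0$. Condition (3) holds, and the contribution of the noise at node 2 vanishes in the limit.

Without cooperation, a unit impulse at node 1 has total energy $25/16=1.5625$. Under ATC, the first six terms of its energy are approximately $0.625$, $0.450$, $0.218$, $0.146$, $0.085$ and $0.053$, and their sum exceeds $1.57$. Hence $\mathrm{MSD}_{\rm cta}\ge\mathrm{MSD}_{\rm atc}>\mathrm{MSD}_{\rm ncop}$ for small $\mu_2$.

### B. The Perron Weights Are Needed

Keep $\boldsymbol u_{k,i}=\pm1$, and take $\mu_1=\mu_2=\mu$ and $A^T=\mathbb 1p^T$ with $p=(3/4,1/4)^T$. Let $n_k$ be the driving noise at node $k$, of variance $\mu^2\sigma_{v,k}^2$.

The $p$-average of the errors obeys the same recursion under ATC and consensus. Under ATC, each node's error equals this average. Under consensus, node $k$ has an additional error that evolves as $\epsilon_k\mapsto-\mu\epsilon_k+n_k-p^Tn$. It changes $\mathrm{MSD}_k$ by $\mathrm{Var}(n_k)-\mathrm{Var}(p^Tn)+O(\mu^3)$. Therefore
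$$\mathrm{MSD}_{\rm cons}-\mathrm{MSD}_{\rm atc}=\frac{\mu^2}{16}\,(7\sigma_{v,2}^2-\sigma_{v,1}^2)+O(\mu^3).$$
The unweighted ordering fails when $\sigma_{v,1}^2>7\sigma_{v,2}^2$.

### C. The Hats in Theorem 2 Cannot Be Removed

Let $M=2$, $\mu_1=\mu_2=1$, $A=\frac12\mathbb 1\mathbb 1^T$, $\sigma_{v,1}^2=0$ and $\sigma_{v,2}^2=2$. All signs below are fair and independent. Let $\boldsymbol u_{2,i}=[\pm2^{-1/2},0]$. Let $\boldsymbol u_{1,i}$ have the same law with probability $1-\theta$, and equal $[\pm\sqrt\beta,\pm\sqrt\eta]$ with probability $\theta=\beta^{-3}$.

The random signs cancel the cross terms, so each coordinate obeys the second-moment recursion of a scalar network. There is only one coupling. In each coordinate, node 1 receives extra noise of variance $\theta\beta\eta$ times its error variance in the other coordinate.

The first scalar network does not depend on $\eta$. As $\beta\to\infty$, it tends to the stable network with $H=\frac12I$ and $\Phi=0$, driven by unit noise at node 2. In this limit the variance at node 1 is
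$$\sum_{t\ge0}4^{-t-1}=\frac13\quad\text{(ATC)},\qquad \sum_{t\text{ odd}}4^{-t}=\frac4{15}\quad\text{(consensus)}.$$

The second scalar network has $H=\mathrm{diag}\{\theta\eta,0\}$. The argument of Appendix D needs only $\sum_jp_jH_j>0$. It shows that, for small $\eta$, this network is stable under both strategies, and that unit noise at node 1 gives it an MSD of $(1+o(1))/(4\theta\eta)$.

For fixed large $\beta$, the gain around the coupling loop is thus $O(\eta)$. Both full networks are therefore mean-square stable for small $\eta$, and
$$\lim_{\beta\to\infty}\lim_{\eta\to0}\frac{\mathrm{MSD}_{\rm atc}}{\beta}=\frac1{12}>\frac1{15}=\lim_{\beta\to\infty}\lim_{\eta\to0}\frac{\mathrm{MSD}_{\rm cons}}{\beta}.$$
Fix $\beta$ large and then $\eta$ small. Stability, condition (3) and the strict inequality all survive a small perturbation that makes $R_{u,2}>0$ and $\sigma_{v,1}^2>0$.

## VI. Concluding Remarks

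The advantage of ATC diffusion over consensus does not depend on the nodes being alike. It holds for the MSD expression (2) on the range (3), for the exact Perron-weighted MSD at small step-sizes, and for the exact weighted EMSE wherever consensus is stable. The exact MSD can favor consensus when the step-sizes are not small.

We have not compared the MSDs of individual nodes. We also leave open whether Theorem 2 extends to non-symmetric doubly stochastic matrices on an explicit step-size range.

## Appendix A: Proof of Theorem 1

The maps in (1) preserve the cone of nonnegative-definite matrices. We use three standard facts about such a map $\mathcal T$ (see [11] for the first):

- **(P1)** $\rho(\mathcal T)$ is an eigenvalue of $\mathcal T$.
- **(P2)** $\rho(\mathcal T)=\lim_n\|\mathcal T^n(I)\|^{1/n}$.
- **(P3)** If $X>0$ and $X-\mathcal T(X)>0$, then $\rho(\mathcal T)<1$.

**Scaling.** Given a Perron vector, multiply the error at node $k$ by $\sqrt{p_k}$. With $\Pi=\mathrm{diag}(p)\otimes I_M$, this replaces $W$ by $\Pi^{1/2}W\Pi^{-1/2}$ and $Y$ by $\Pi Y$. It leaves $\boldsymbol H_i$ and the diagonal blocks of $W$ unchanged. The new $W$ has norm at most one, because convexity gives
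$$\sum_kp_k\Big\|\sum_la_{l,k}x_l\Big\|^2\le\sum_lp_l\|x_l\|^2.$$
It is Hermitian if $A$ is reversible. Appendices A, D and E use these coordinates, in which $\mathrm{MSD}^p=\mathrm{Tr}\,P$ and $J=\langle Y,P\rangle$.

**Part (a).** The map $\mathcal F(X)=\mathbb E(I-\boldsymbol H_i)X(I-\boldsymbol H_i)$ is self-adjoint. If $A$ has a Perron vector, then
$$\rho(\mathcal W\mathcal F)\le\|\mathcal W\|\,\|\mathcal F\|\le\rho(\mathcal F).$$
For general $A$, apply this to $(1-t)A+t\mathbb 1\mathbb 1^T/N$ and let $t\to0$. The maps $\mathcal W\mathcal F$ and $\mathcal F\mathcal W$ have the same spectrum. Finally, $\mathcal F^n(I)=\mathrm{diag}\{\mathcal F_k^n(I)\}$, so (P2) gives $\rho(\mathcal F)=\max_k\rho(\mathcal F_k)$.

**Part (b).** Now $W$ is Hermitian, so $\mathcal W$ and $\mathcal C$ are self-adjoint. By hypothesis, $I-\mathcal C$ is positive-definite.

**Lemma 1 (Lower bound on $\mathcal F$).** The operator $I+\mathcal F$ is positive-definite.

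*Proof.* Since $\mathcal C^n(I)\ge B^{2n}$, we have $\rho(B)<1$. Hence $0<H<I+W\le2I$ and $\|D\|<1$. By spatial independence, $\mathcal F$ acts on each block separately. On off-diagonal blocks it is the strict contraction $X_{kl}\mapsto D_kX_{kl}D_l$.

Let $X$ be supported on block $(k,k)$ with $\langle X,X\rangle=1$. Write $X=X_1-X_2$ and $|X|=X_1+X_2$, where $X_1,X_2\ge0$ and $X_1X_2=0$. Put $t=\mathrm{Tr}(HX^2)$ and $a=a_{k,k}$. For $Z\in\{X,|X|\}$,
$$\langle Z,\mathcal FZ\rangle=1-2t+s(Z),\qquad\langle Z,\mathcal CZ\rangle=a^2-2at+s(Z),$$
where $s(Z)=\mathbb E\,\mathrm{Tr}(\boldsymbol H_iZ\boldsymbol H_iZ)\ge0$.

If $t<1$, then $\langle X,\mathcal FX\rangle>-1$. If $t\ge1$, then
$$\langle|X|,\mathcal F|X|\rangle=\langle|X|,\mathcal C|X|\rangle+(1-a)(1+a-2t)<1.$$
Moreover,
$$\langle X,\mathcal FX\rangle+\langle|X|,\mathcal F|X|\rangle=2\langle X_1,\mathcal FX_1\rangle+2\langle X_2,\mathcal FX_2\rangle\ge0.$$
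So $\langle X,\mathcal FX\rangle>-1$ in this case too. ∎

**Lemma 2 (Comparison inequality).** Let $P=\tau\mathcal W(Z)$ with $0<\tau\le1$. Write $P=P_++P_-$, where $P_\pm$ are the components of $P$ in the positive and negative spectral subspaces of the operator $\mathcal W$. Then
$$\langle Z-\mathcal FP,\ P_+-P_-\rangle\ge\langle P_+,(I-\mathcal C)P_+\rangle+\langle P_-,(I+\mathcal F)P_-\rangle.\tag{5}$$

*Proof.* The eigenvalues $\omega$ of $\mathcal W$ lie in $[-1,1]$. We have $1/(\tau\omega)\ge2-\omega$ for $\omega>0$, and $1/(\tau\omega)\le-1$ for $\omega<0$. Therefore
$$\langle Z,P_+-P_-\rangle\ge\langle P_+,(2I-\mathcal W)P_+\rangle+\langle P_-,P_-\rangle.$$
Self-adjointness gives $\langle\mathcal FP,P_+-P_-\rangle=\langle P_+,\mathcal FP_+\rangle-\langle P_-,\mathcal FP_-\rangle$. Expanding $DXD-BXB$ shows that
$$(2I-\mathcal W-\mathcal F)(X)=(I-\mathcal C)(X)+HXL+LXH.$$
Finally, $\langle X,HXL+LXH\rangle=2\,\mathrm{Tr}(XHX\,L)\ge0$. These relations give (5). ∎

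Suppose $\rho=\rho(\mathcal W\mathcal F)\ge1$. By (P1), $\mathcal W\mathcal FP=\rho P$ for some $P\ne0$. Apply (5) with $Z=\mathcal FP$ and $\tau=1/\rho$. The left side is zero, while the right side is positive by Lemma 1. This contradiction proves (b).

## Appendix B: Proof of Theorem 2

Put $h=\|H\|$ and $\varepsilon=1+\lambda_{\min}(A)$. Condition (3) says that $h<\varepsilon\le2$. Consequently,
$$\|D\|<1,\qquad I-B=L+H>0,\qquad I+B=W+D>0,$$
and all the series below converge. The comparison with CTA follows from $P_{\rm atc}=WP_{\rm cta}W$ and $\|W\|\le1$.

The matrix $Y$ is a positive combination of matrices $xx^*$, where $x=e_k\otimes z$ and $z$ is a unit eigenvector of $R_{u,k}$. Fix such an $x$. Then $Dx=dx$ for a scalar $d\in(-1,1)$. Define
$$\psi_0=x,\qquad x_t=W\psi_t,\qquad\psi_{t+1}=Dx_t.$$
By (2), it suffices to compare
$$g_{\rm atc}=\sum_{t\ge0}\|x_t\|^2,\qquad g_{\rm cons}=\frac{\eta_++\eta_-}2,\qquad g_{\rm ncop}=\frac1{1-d^2},$$
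where $\eta_\pm=x^*(I\mp B)^{-1}x$.

Let $\xi_t=x^*x_t$, which is real, and let $\xi_\pm=\sum_t(\pm1)^t\xi_t$. Since $W$ and $D$ are Hermitian, $\psi_t^*W\psi_t=\xi_{2t}$ and $x_t^*Dx_t=\xi_{2t+1}$. Thus
$$2\sum_t\psi_t^*W\psi_t=\xi_++\xi_-,\qquad 2\sum_tx_t^*Dx_t=\xi_+-\xi_-.\tag{6}$$
We also use the following identity, valid for $S>0$ and any vector $f$:
$$x^*S^{-1}x=2\,\mathrm{Re}(x^*f)-f^*Sf+(x-Sf)^*S^{-1}(x-Sf).\tag{7}$$

**Step 1: $\xi_+\le\eta_+$.** Let $y=\sum_t\psi_t$ and $f=Wy$. Then $x=y-Df$ and
$$\xi_+=x^*f=y^*Wy-f^*Df.$$
Apply (7) with $S=I-B=2I-W-D$. Here $S\le2I$ and $x-Sf=L^2y$, so
$$\eta_+-\xi_+\ge y^*\big(WL^2+\tfrac12L^4\big)y=\tfrac12\,y^*L^2(I+W^2)y\ge0.\tag{8}$$
Equality $\eta_+=\xi_+$ forces $Ly=0$. In that case $y=x/(1-d)$, so $Lx=0$ and $a_{k,k}=1$. This gives the strictness claim once the remaining steps are complete.

From now on, let $y=\sum_t(-1)^t\psi_t$ and $f=Wy$. Then
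$$x=y+Df,\qquad\xi_-=x^*f=y^*Wy+f^*Df.\tag{9}$$

**Step 2: the case $A\ge0$.** Apply (7) with $S=W+D$ and with $S=I+D$. Using (9), we get
$$\eta_--\xi_-\ge y^*(W-W^3)y\ge0,\qquad\frac1{1+d}-\xi_-\ge y^*(W-W^2)y\ge0.$$
Since $W^2\le W$, the first identity in (6) gives $2g_{\rm atc}\le\xi_++\xi_-$. Together with (8), this shows that $g_{\rm atc}\le g_{\rm cons}$. Since $\xi_+\le\eta_+\le x^*H^{-1}x=1/(1-d)$, we also get $g_{\rm atc}\le g_{\rm ncop}$.

It remains to treat $\lambda_{\min}(A)<0$. Then $h<\varepsilon<1$, so $0<D<I$.

**Step 3: a lower bound on $\xi_-+\eta_-$.** Write $f=\xi_-x+f'$ with $f'\perp x$, and put
$$\alpha=1-d\xi_-,\qquad\zeta=\xi_-+d\alpha=d+(1-d^2)\xi_-.$$
By (9), $y=\alpha x-Df'$, which is nonzero, and
$$y^*Wy=\alpha\xi_--f'^*Df',\qquad y^*Dy=d\alpha^2+f'^*D^3f'.$$
Since $D^3\le D$, it follows that $0<y^*(W+D)y\le\alpha\zeta$. If $\alpha<0$, then $\xi_->0$ and so $\zeta>0$, which is impossible. Hence $\alpha$ and $\zeta$ are both positive.

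The Cauchy–Schwarz inequality gives $\alpha^2=|x^*y|^2\le\eta_-\,\alpha\zeta$. Therefore
$$\xi_-+\eta_-\ge\xi_-+\frac\alpha\zeta=\frac{\zeta+\zeta^{-1}-2d}{1-d^2}\ge\frac2{1+d}.\tag{10}$$

**Step 4: energy balance.** Let $Q(\varphi)=\|\varphi\|^2-\|W\varphi\|^2\ge0$. The total energy lost to averaging is $m=\sum_tQ(\psi_t)$. Telescoping $\|\psi_t\|^2$ gives
$$\sum_tx_t^*(I-D^2)x_t=1-m.\tag{11}$$
Since $2I=2D+(I-D^2)+H^2$, relations (6) and (11) yield
$$2g_{\rm atc}=\xi_+-\xi_-+1-m+\sum_t\|Hx_t\|^2.\tag{12}$$

**Lemma 3 (Averaging loss).** If $h<\varepsilon<1$, then
$$\sum_t\|Hx_t\|^2\le m+\frac{1-d}{1+d}.$$

The lemma is proved in Appendix C. Substituting it into (12), and then using (8) and (10), we obtain
$$2g_{\rm atc}\le\xi_+-\xi_-+\frac2{1+d}\le\eta_++\eta_-=2g_{\rm cons}.$$

## Appendix C: Proof of Lemma 3

Put $a=a_{k,k}$ and $\ell=1-a$.

**Case $a\le1/2$.** Since $I-W^2\ge\varepsilon L$, we have $m\ge Q(x)\ge\varepsilon\ell\ge h/2$. Also $H^2\le\frac h{2-h}(I-D^2)$. By (11),
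$$\sum_t\|Hx_t\|^2\le\frac{h(1-m)}{2-h}\le m.$$

**Case $a>1/2$.** Let $\delta=(1-d^2)\sum_t\xi_t^2$ be the part of the sum (11) that lies along $x$. Along $x$ we have $H^2=\frac{1-d}{1+d}(I-D^2)$, and on its orthogonal complement $H^2\le I-D^2$. Hence
$$\sum_t\|Hx_t\|^2\le\frac{1-d}{1+d}\,\delta+(1-m-\delta)=\frac{1-d}{1+d}-m+\frac{2d}{1+d}(1-\delta).$$
It therefore suffices to prove
$$m\ge\frac d{1+d}(1-\delta).\tag{13}$$

*Upper bound on $1-\delta$.* Let $C=D^{1/2}WD^{1/2}$ and $\alpha_t=x^*C^tx$. Then $\alpha_0=1$, $\alpha_1=ad$ and $\alpha_{t+1}=d\xi_t$. With $\beta=ad$, two applications of the Cauchy–Schwarz inequality give
$$\sum_{t\ge0}\alpha_t^2\ge(1-\beta^2)\big(x^*(I-\beta C)^{-1}x\big)^2\ge\frac{1-\beta^2}{(1-\beta\alpha_1)^2}=\frac1{1-\beta^2}.$$
So $\sum_t\xi_t^2\ge a^2/(1-a^2d^2)$, and
$$1-\delta\le\frac{\ell(1+a)}{1-a^2d^2}.\tag{14}$$
This proves (13) when $a=1$. Assume from now on that $a<1$.

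*Lower bound on $m$.* Let $\gamma=(2a-1)d\in(0,d)$ and $\varphi=\sum_t\gamma^t\psi_t$. Since $Q$ is a nonnegative quadratic form, Cauchy–Schwarz gives the first of the relations
$$m\ge(1-\gamma^2)Q(\varphi),\qquad\varphi=x+\gamma DW\varphi.\tag{15}$$
The second follows from the recursion for $\psi_t$. Let $\varphi_j$ be the blocks of $\varphi$, and define
$$\bar\varphi_j=\frac1{1-a_{k,j}}\sum_{l\ne k}a_{l,j}\varphi_l.$$
The $j$th block of $W\varphi$ is $a_{k,j}\varphi_k+(1-a_{k,j})\bar\varphi_j$. Since $A$ is doubly stochastic, convexity yields
$$Q(\varphi)=\sum_j\Big[\sum_la_{l,j}\|\varphi_l\|^2-\Big\|\sum_la_{l,j}\varphi_l\Big\|^2\Big]\ge\sum_ja_{k,j}(1-a_{k,j})\|\varphi_k-\bar\varphi_j\|^2.\tag{16}$$

Let $n=\|\varphi_k\|$ and $r=\max_{j\ne k}\|\varphi_j\|$, so that $\|\bar\varphi_j\|\le r$ for all $j$. At a node $j\neq k$ attaining the maximum, (15) gives
$$r\le\gamma\big(a_{k,j}n+(1-a_{k,j})r\big).$$
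As $a_{k,j}\le\ell$, this implies $r\le\gamma\ell n/(1-\gamma a)$. Thus, for every $j$,
$$\|\varphi_k-\bar\varphi_j\|\ge G_2:=\frac{1-\gamma}{1-\gamma a}\,n.$$
Put $G_1=\|\varphi_k-\bar\varphi_k\|\ge G_2$. For $j\ne k$ we have $1-a_{k,j}\ge a$, and these weights $a_{k,j}$ sum to $\ell$. So (16) gives
$$Q(\varphi)\ge a\ell\,(G_1^2+G_2^2).\tag{17}$$

Next, multiply the $k$th block of the equation in (15) by $z^*$:
$$1=\gamma d\ell\,z^*(\varphi_k-\bar\varphi_k)+(1-\gamma d)\,z^*\varphi_k\le c_1G_1+c_2G_2,$$
where
$$c_1=\gamma d\ell,\qquad c_2=\frac{(1-\gamma d)(1-\gamma a)}{1-\gamma}.$$
Since $c_1\le\ell\le1-\gamma a\le c_2$ and $G_1\ge G_2$, we get $1\le(c_1+c_2)(G_1+G_2)/2$. Combining this with (15) and (17),
$$m\ge\frac{2a\ell(1-\gamma^2)}{(c_1+c_2)^2}.\tag{18}$$

Let $s=(1-d)/(1-\gamma)\in(0,1)$. Direct substitution shows that
$$c_1+c_2=1-\gamma^2+\gamma\ell s,\qquad\ell d=\tfrac12(1-s)(1-\gamma),\qquad1-ad=\tfrac12(1+s)(1-\gamma).$$
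Because $\gamma\le d$, the first two relations give
$$(c_1+c_2)^2\le(1-\gamma^2)^2\Big(1+\frac{s(1-s)}2\Big)^2\le(1-\gamma^2)^2(1+s).$$
The third relation then turns (18) into
$$m\ge\frac{a\ell}{(1+\gamma)(1-ad)}.\tag{19}$$

By (14) and (19), inequality (13) holds provided that $a(1+d)(1+ad)\ge d(1+a)(1+\gamma)$. The difference of these two sides is
$$(1-d)\big(a-(1-a-a^2)d\big),$$
which is nonnegative for $a>1/2$. ∎

## Appendix D: Proof of Theorem 3

Work in the scaled coordinates, and write $\boldsymbol H_i=\mu\boldsymbol R_i$, $H=\mu R$ and $\Psi(G)=\mathbb E\boldsymbol R_iG\boldsymbol R_i$. Under stability, $\mathrm{MSD}^p=\mathrm{Tr}(YG)$, where $G$ solves the adjoint equation
$$G_{\rm cons}=I+\mathcal C^*(G_{\rm cons})\qquad\text{or}\qquad G_{\rm atc}=\mathcal W^*(I+\mathcal F(G_{\rm atc})).$$
Explicitly, these equations are
$$\begin{aligned}
G-W^*GW+\mu(RGW+W^*GR)-\mu^2\Psi(G)&=I&&\text{(consensus)},\\
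G-W^*GW+\mu W^*(RG+GR)W-\mu^2W^*\Psi(G)W&=W^*W&&\text{(ATC)}.
\end{aligned}$$

Let $E=\mathrm{col}\{\sqrt{p_k}I_M\}$. Then $E^*E=I$, $WE=E$ and $E^*W=E^*$. Complete the columns of $E$ to an orthonormal basis. In this basis $W=\mathrm{diag}\{I_M,W_2\}$, with $\rho(W_2)<1$ by primitivity, and $\mu R_{11}=\sum_jp_jH_j>0$. Substitute
$$G=\begin{bmatrix}X/\mu&U\\U^*&V\end{bmatrix}.$$
Each adjoint equation becomes a linear system in $(X,U,V)$ whose coefficients are polynomials in $\mu$. The $(1,1)$ block is the same for both strategies:
$$R_{11}X+XR_{11}+\mu(R_{12}U^*+UR_{21})-\mu\Psi(\mathrm{diag}\{X,0\})_{11}+O(\mu^2)=I.\tag{20}$$
At $\mu=0$, the other blocks read
$$\begin{aligned}
U(I-W_2)&=-XR_{12},&V-W_2^*VW_2&=I&&\text{(consensus)},\\
U(I-W_2)&=-XR_{12}W_2,&V-W_2^*VW_2&=W_2^*W_2&&\text{(ATC)}.
\end{aligned}$$
Both systems are nonsingular at $\mu=0$, where $X=\frac12R_{11}^{-1}$. Their solutions are therefore analytic near $\mu=0$.

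**Stability.** Consider $G_{\rm cons}$ and $G'=I+\mathcal F(G_{\rm atc})$. Their $(1,1)$ blocks are $R_{11}^{-1}/(2\mu)+O(1)$, their off-diagonal blocks are bounded, and their $(2,2)$ blocks are at least $I-O(\mu)$. So both are positive-definite for small $\mu$. They satisfy
$$G_{\rm cons}-\mathcal C^*(G_{\rm cons})=I,\qquad G'-\mathcal F\mathcal W^*(G')=I.$$
By (P3), both strategies are mean-square stable.

**The gap.** Let $\Delta$ denote the consensus value minus the ATC value, and let $K=R_{11}^{-1}R_{12}$. The equations at $\mu=0$ give
$$\Delta U=-\tfrac12K+O(\mu),\qquad\Delta V=I+O(\mu),\qquad\Delta X=O(\mu).$$
Subtracting the two copies of (20) and dividing by $\mu$,
$$R_{11}\frac{\Delta X}\mu+\frac{\Delta X}\mu R_{11}=\tfrac12(R_{12}K^*+KR_{21})+O(\mu).$$
Its solution is $\Delta X/\mu=\frac12KK^*+O(\mu)$. Hence, for a unit vector $x$ with components $(x_1,x_2)$,
$$\begin{aligned}2\,x^*\Delta G\,x&=\|x_2\|^2+\|x_2-K^*x_1\|^2+O(\mu)\\&=\|x-EE^*x\|^2+\|x-RER_{11}^{-1}E^*x\|^2+O(\mu).\end{aligned}$$

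Take $x=e_k\otimes z$ in the node coordinates. The first term equals $1-p_k$. The $j$th block of $RER_{11}^{-1}E^*x$ is $\sqrt{p_k/p_j}\,T_jz$. The $k$th diagonal block of $\Delta G$ is therefore $\frac12\Gamma_k+O(\mu)$. Since the scaled $Y$ is $\mathrm{diag}\{p_k\mu_k^2\sigma_{v,k}^2R_{u,k}\}$, relation (4) follows.

## Appendix E: Proof of Theorem 4

In both parts ATC is stable by Theorem 1. In the scaled coordinates, its steady state satisfies $P=\mathcal W(Z)$ with $Z=\mathcal FP+Y$.

**Part (a).** Lemmas 1 and 2, with $\tau=1$, give $\langle Y,P_+-P_-\rangle\ge\langle P_+,(I-\mathcal C)P_+\rangle$. Therefore
$$\begin{aligned}J_{\rm atc}&=2\langle Y,P_+\rangle-\langle Y,P_+-P_-\rangle\\&\le2\langle Y,P_+\rangle-\langle P_+,(I-\mathcal C)P_+\rangle\\&\le\langle Y,(I-\mathcal C)^{-1}Y\rangle=J_{\rm cons}.\end{aligned}$$
The last inequality is (7), applied to the positive-definite operator $I-\mathcal C$.

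**Part (b).** Let $P_0=(I-\mathcal F)^{-1}Y$ and $\Delta=P-P_0$, so that $Z=P_0+\mathcal F\Delta$. Since $\|\mathcal W\|\le1$,
$$\|P_0+\Delta\|_F^2\le\|P_0+\mathcal F\Delta\|_F^2.$$
Expanding, and using that $\mathcal F$ is self-adjoint with norm below one,
$$2(J_{\rm atc}-J_{\rm ncop})=2\langle P_0,(I-\mathcal F)\Delta\rangle\le\|\mathcal F\Delta\|_F^2-\|\Delta\|_F^2\le0.\qquad∎$$
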